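\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,times,enumitem}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}

\title{Fusion Products of Twisted Modules in Permutation Orbifolds:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a strongly rational vertex operator algebra and let $g\in S_k$. We give a short proof of the formula of Dong, Xu and Yu for the fusion product of a $g^s$-twisted and a $g^r$-twisted $V^{\otimes k}$-module. By the Chinese remainder theorem, each fusion rule equals, up to an explicit constant, the fusion rule of the same three modules over a fixed-point subalgebra. The ordinary Verlinde formula then evaluates it.
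\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of \cite{DXY2}, on fusion products in permutation orbifolds. Throughout, $V$ is a \emph{strongly rational} vertex operator algebra, that is, it is simple, rational, $C_2$-cofinite, self-dual and of CFT type. The symmetric group $S_k$ acts on $V^{\otimes k}$ by permuting the factors.

The twisted modules for this action were classified by Barron, Dong and Mason \cite{BDM}. Let $M^0=V,M^1,\dots,M^p$ be the irreducible $V$-modules. If $\sigma\in S_k$ has $d$ cycles, then the irreducible $\sigma$-twisted modules $T_\sigma^{i_1,\dots,i_d}$ are obtained by attaching one module $M^{i_a}$ to each cycle. Their fusion products with untwisted modules were found in \cite{DLXY}, and the $S$-matrix of the cyclic orbifold was computed in \cite{DXY1}, after earlier work in physics \cite{BHS,Ba}. For $g=(1,2,\dots,k)$ and coprime $r,s$, Dong, Xu and Yu \cite[Theorem 4.7]{DXY2} then proved
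\begin{equation}\label{main}
T_{g^s}^{i_1,\dots,i_d}\boxtimes_{V^{\otimes k}}T_{g^r}^{j_1,\dots,j_m}
=\sum_{t_1,\dots,t_q}\left(\sum_{j=0}^p
\frac{S_{i_1,j}\cdots S_{i_d,j}\,S_{j_1,j}\cdots S_{j_m,j}\,S_{t_1',j}\cdots S_{t_q',j}}{S_{0,j}^{k}}\right)T_{g^{s+r}}^{t_1,\dots,t_q}.
\end{equation}
Here $d=\gcd(s,k)$, $m=\gcd(r,k)$, $q=\gcd(s+r,k)$, the matrix $(S_{i,j})$ is the $S$-matrix of $V$, and $M^{t'}$ is the contragredient of $M^t$. The case of two arbitrary powers of an arbitrary permutation reduces to this one.

Several routes to \eqref{main} are known. The proof in \cite{DXY2} obtains linear equations for the multiplicities from \cite{DXY1} and a diagonalization theorem of \cite{DRX2}, and solves them using the main theorems of \cite{DLXY}. Gui \cite{G} had earlier determined the fusion rules for all pairs of permutations, by means of conformal blocks on branched coverings and factorization in higher genus. Recently Jiang and Sun \cite{JS} recovered \eqref{main} from a twisted Verlinde formula for cyclic groups, which extends the prime order case of Dong and Lin \cite{DL}. They prove it by distinguishing cases according to the stabilizers of the three modules, followed by an induction on the number of prime factors of the group order. A twisted Verlinde formula for cyclic groups is also given by Zuevsky \cite{Zu}. Categorical counterparts can be found in \cite{BS,BJ,De,DM}; to apply them here, one must still match their objects with the modules of \cite{BDM}.

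In this paper we deduce \eqref{main} directly from the \emph{untwisted} Verlinde formula for $U=(V^{\otimes k})^{\langle g\rangle}$. Let $X_1,X_2,X_3$ be irreducible modules twisted by $g^s,g^r,g^{s+r}$. We regard them as $U$-modules, without decomposing them, and show that
\begin{equation}\label{idea}
\dim\Hom_U(X_1\boxtimes_UX_2,X_3)=k^2N_{X_1,X_2}^{X_3}.
\end{equation}
By Frobenius reciprocity the left side is a sum of $k^2$ twisted fusion rules. These are all equal by the Chinese remainder theorem, because $s$, $r$ and $s+r$ are pairwise coprime. Verlinde's formula for the left side is then $k^2$ times the coefficient in \eqref{main}.

The use of $U$ and of induction from $U$ already appears in \cite{DXY2,JS}, and the trace identity we need (Lemma \ref{trace}, which we reprove) is from \cite{DXY1}. Our contribution is the observation \eqref{idea}. It removes the need for a twisted Verlinde formula, for the full $S$-matrix of $U$, and for any analysis of stabilizers. The fusion product of an untwisted with a twisted module is not needed either, and comes out as a special case. Apart from the construction of \cite{BDM}, no result that we quote concerns permutations. Our hypotheses are slightly weaker than the standing ones of \cite{DXY2}: there every irreducible module other than $V$ has positive conformal weight, which forces $V'\cong V$, whereas we use no positivity.

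Section 2 states the general theorems that we quote. In Section 3 we recall the twisted modules and compute the $S$-transforms of their trace functions. Section 4 proves \eqref{idea}, the reduction to a single cycle, and \eqref{main}. Section 5 applies the same method to the fusion powers of $T_g(V)$, and Section 6 gives an example.

\section{Preliminaries}

In this section $A$ is any strongly rational vertex operator algebra, of central charge $c$. All modules are ordinary, and $\Irr(A)$ is the finite set of irreducible $A$-modules up to isomorphism. For the definitions of twisted modules and their intertwining operators, see \cite[Section 2]{DLXY}.

\subsection{Basics on twisted modules}

Let $\sigma,h$ be commuting automorphisms of $A$ of finite order, and let $X$ be a $\sigma$-twisted module. Then $X\circ h$ denotes the $\sigma$-twisted module with the same underlying space and vertex operators $Y_X(hu,z)$. We call $X$ \emph{$h$-stable} if $X\circ h\cong X$. Every $\sigma$-twisted module is $\sigma$-stable, since conjugation by $e^{2\pi\mathrm{i}L(0)}$ takes $Y_X(u,z)$ to $Y_X(\sigma^{\pm1}u,z)$.

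Let $X_1,X_2,X_3$ be twisted by $\sigma_1,\sigma_2,\sigma_1\sigma_2$, where $\sigma_1,\sigma_2,h$ commute. The fusion rule $N_{X_1,X_2}^{X_3}$ is the dimension of the space of intertwining operators of type $\binom{X_3}{X_1\ X_2}$. Replacing $u$ by $hu$ in the Jacobi identity for these operators shows that
\begin{equation}\label{conj}
N_{X_1\circ h,\,X_2\circ h}^{X_3\circ h}=N_{X_1,X_2}^{X_3}.
\end{equation}

A tensor product of strongly rational vertex operator algebras is strongly rational, and its irreducible modules are the tensor products of irreducible modules \cite{FHL}. The fusion rule of three tensor products of \emph{untwisted} modules is the product of the fusion rules of the factors \cite[Theorem 2.10]{ADL}.

\subsection{Modular invariance and the Verlinde formula}

Let $A_{[n]}$ be the eigenspace for the eigenvalue $n$ of Zhu's operator
\[
L[0]=L(0)+\sum_{l\ge1}\frac{(-1)^{l-1}}{l(l+1)}L(l),
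\]
so that $A=\bigoplus_nA_{[n]}$. For $u\in A$ and a twisted module $X$, let $o(u)$ be the constant term of $Y_X(z^{L(0)}u,z)$. If $\phi$ is a weight-preserving operator on $X$ and $\tau$ lies in the upper half-plane $\mathbb H$, put
\[
Z_X(u,\phi,\tau)=\tr_X\,o(u)\,\phi\,e^{2\pi\mathrm{i}\tau(L(0)-c/24)},\qquad Z_X(u,\tau)=Z_X(u,1,\tau).
\]
Part (1) of the next theorem is due to Zhu \cite{Z} (see also \cite{DLM}). Part (2) is the Verlinde formula as proved by Huang \cite{H1}, extended to reducible modules by additivity.

\begin{theorem}\label{verlinde}
Let $P,Q$ be $A$-modules, and let $\mu$ range over $\Irr(A)$.
\begin{enumerate}[label=(\arabic*)]
\item The functions $Z_\mu$ on $A\times\mathbb H$ are linearly independent. There are constants $S^A_{P,\mu}$, additive in $P$, such that
\[
Z_P(u,-1/\tau)=\tau^n\sum_\mu S^A_{P,\mu}Z_\mu(u,\tau)\qquad\text{for all $n$ and all }u\in A_{[n]}.
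\]
\item We have $S^A_{A,\mu}\ne0$, $S^A_{P,\mu'}=S^A_{P',\mu}$, and
\[
S^A_{P\boxtimes_AQ,\mu}=\frac{S^A_{P,\mu}S^A_{Q,\mu}}{S^A_{A,\mu}},\qquad
\dim\Hom_A(P,Q)=\sum_\mu S^A_{P,\mu}S^A_{Q,\mu'}.
\]
\end{enumerate}
\end{theorem}

From the modular invariance theorem of Dong, Li and Mason \cite{DLM} we need one special case.

\begin{theorem}\label{dlm}
Let $\sigma$ be an automorphism of finite order such that $A$ is $h$-rational for all $h\in\langle\sigma\rangle$. On each $\sigma$-stable $W\in\Irr(A)$ fix an operator $\phi_W$ with $\phi_WY_W(u,z)\phi_W^{-1}=Y_W(\sigma u,z)$. Then for every irreducible $\sigma$-twisted module $X$ there are constants $\kappa_W$ such that
\[
Z_X(u,-1/\tau)=\tau^n\sum_{W\ \sigma\text{-stable}}\kappa_WZ_W(u,\phi_W^{\varepsilon},\tau)\qquad\text{for all $n$ and all }u\in A_{[n]}.
\]
\end{theorem}

The sign $\varepsilon=\pm1$ is the same for all $A$ and $\sigma$. It records which of the two customary conventions for twisted modules is in force, and its value will not matter.

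\subsection{The category $\Rep(A)$ and induction}

Let $G$ be a finite abelian group of automorphisms of $A$, and let $U=A^G$. In this subsection, a twisted module is one twisted by an element of $G$. The following Schur--Weyl duality is from \cite{DY,MT}; see also \cite[Section 3]{DRX1}.

\begin{theorem}\label{duality}
Let $X$ be an irreducible twisted module. Its stabilizer $G_X$ acts projectively on $X$, say with cocycle $\alpha$, and
\[
X=\bigoplus_\lambda E_\lambda\otimes X_\lambda,
\]
where $E_\lambda$ runs over all simple $\mathbb C^\alpha[G_X]$-modules and the $X_\lambda$ are nonzero, irreducible, pairwise inequivalent $U$-modules. Irreducible twisted modules in different $G$-orbits have no irreducible $U$-submodule in common.
\end{theorem}

The fusion product of twisted modules is provided by the next theorem. Part (1) is from \cite{M,CM}, part (2) is from \cite[Section 3]{DLXY}, based on \cite{H2,KO,CKM}, and part (3) is \cite[Theorem 1.6]{KO}.

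\begin{theorem}\label{rep}
\begin{enumerate}[label=(\arabic*)]
\item The vertex operator algebra $U$ is strongly rational.
\item The modules for the algebra $A$ in the category of $U$-modules form a fusion category $\Rep(A)$. Its simple objects are the irreducible twisted modules, and $\dim\Hom_A(X_1\boxtimes_AX_2,X_3)=N_{X_1,X_2}^{X_3}$.
\item Induction $F(P)=A\boxtimes_UP$ is a tensor functor from $U$-modules to $\Rep(A)$, and $\Hom_A(F(P),X)\cong\Hom_U(P,X)$ for $X\in\Rep(A)$.
\end{enumerate}
\end{theorem}

A well-known consequence is that, for every irreducible twisted module $X$,
\begin{equation}\label{ind}
F(X)\cong\bigoplus_{a\in G}X\circ a.
\end{equation}
Indeed, a simple object $\widetilde X$ has multiplicity $\dim\Hom_U(X,\widetilde X)$ on the left. By Theorem \ref{duality} this is $\sum_\lambda(\dim E_\lambda)^2=|G_X|$ if $\widetilde X$ lies in the orbit of $X$, and $0$ otherwise. The multiplicity on the right is the same.

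\section{Permutation Orbifolds}

From now on $A=V^{\otimes k}$, $S_{i,j}=S^V_{M^i,M^j}$, and $c$ is the central charge of $V$. If $V=\mathbb C\mathbf 1$, all the fusion rules and $S$-matrix entries in \eqref{main} equal $1$. We exclude this case, so that $S_k$ acts faithfully on $A$.

\subsection{Twisted modules}

For $v\in V$ write $v^1=v\otimes\mathbf 1\otimes\cdots\otimes\mathbf 1$. Define numbers $a_l$ and an operator $\Delta_k(z)$ by
\[
\exp\Big(-\sum_{l\ge1}a_lx^{l+1}\frac{d}{dx}\Big)x=\frac{(1+x)^k-1}{k},\qquad
\Delta_k(z)=\exp\Big(\sum_{l\ge1}a_lz^{-l/k}L(l)\Big)k^{-L(0)}z^{(1/k-1)L(0)}.
\]
We use the following results of \cite{BDM}.

\begin{theorem}\label{bdm}
\begin{enumerate}[label=(\arabic*)]
\item Let $g=(1,2,\dots,k)$. Each $V$-module $M$ carries a $g$-twisted $A$-module structure $T_g(M)$, with
\[
Y_{T_g(M)}(v^1,z)=Y_M(\Delta_k(z)v,z^{1/k}),\qquad
L_{T_g(M)}(0)-\frac{kc}{24}=\frac1k\Big(L_M(0)-\frac c{24}\Big).
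\]
\item Let $\sigma\in S_k$ have disjoint cycles $\gamma_1,\dots,\gamma_d$, including those of length one. Then $A$ is $\sigma$-rational, and the inequivalent irreducible $\sigma$-twisted modules are
\[
T_\sigma^{i_1,\dots,i_d}=T_{\gamma_1}(M^{i_1})\otimes\cdots\otimes T_{\gamma_d}(M^{i_d}),\qquad 0\le i_1,\dots,i_d\le p.
\]
\end{enumerate}
\end{theorem}

\subsection{Trace functions and $S$-matrix entries}

For $\sigma$ as in Theorem \ref{bdm}(2), let $W^{j_1,\dots,j_d}$ be the irreducible $A$-module having the factor $M^{j_a}$ in every position of the cycle $\gamma_a$. These are exactly the $\sigma$-stable irreducible $A$-modules, and $\sigma$ acts on each of them by permuting the factors. The next lemma is \cite[Lemma 4.5]{DXY1}. We include a proof, which rests on the comparison of traces at $\tau/k$ and $k\tau$ familiar from \cite{BHS,Ba,DXY1}.

\begin{lemma}\label{trace}
For $u\in A_{[n]}$,
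\[
Z_{T_\sigma^{i_1,\dots,i_d}}(u,-1/\tau)=\tau^n\sum_{j_1,\dots,j_d}S_{i_1,j_1}\cdots S_{i_d,j_d}\,Z_{W^{j_1,\dots,j_d}}(u,\sigma^\varepsilon,\tau).
\]
\end{lemma}

\begin{proof}
We may take $u$ to be a tensor product of $L[0]$-homogeneous vectors, one for each cycle. Only the part of $o(u)$ that preserves the weight of each of the $d$ factors contributes to a trace, so both sides are products over the cycles. We may therefore assume that $\sigma=g=(1,2,\dots,k)$. We claim that for every $V$-module $M$ and $v\in V_{[n]}$,
\begin{equation}\label{two}
Z_{T_g(M)}(v^1,\tau)=k^{-n}Z_M(v,\tau/k),\qquad Z_{M^{\otimes k}}(v^1,g^{\varepsilon},\tau)=Z_M(v,k\tau).
\end{equation}

Under $L(l)\leftrightarrow-x^{l+1}\frac d{dx}$, the action of the $L(l)$ with $l\ge0$ on $V$ integrates to the group of continuous automorphisms of $\mathbb C[[x]]$ (see \cite[Chapter 6]{FB}). The operator $L[0]$ corresponds to $-(1+x)\log(1+x)\frac d{dx}=-y\frac{d}{dy}$, where $y=\log(1+x)$. Hence $k^{-L[0]}$ corresponds to $x\mapsto(1+x)^k-1$. So does $\Delta_k(1)$, by the definition of the $a_l$. It follows that
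\[
\Delta_k(z)z^{L(0)}=z^{L(0)/k}\Delta_k(1)=z^{L(0)/k}k^{-L[0]}.
\]
By Theorem \ref{bdm}(1), $o(v^1)$ thus acts on $T_g(M)$ as $k^{-n}o(v)$, and the first identity in \eqref{two} follows.

For the second, fix a homogeneous basis of $M$. The operator $o(v^1)$ affects only the first factor of $M^{\otimes k}$. So the diagonal entry of $o(v^1)g^\varepsilon$ at a tensor $w_1\otimes\cdots\otimes w_k$ of basis vectors vanishes unless $w_1=\cdots=w_k$. In that case it is the diagonal entry of $o(v)$ at $w_1$, and the weight of the tensor is $k$ times that of $w_1$. This proves \eqref{two}.

By Theorem \ref{dlm}, the lemma holds for $T_g(M^i)$ with some constants $\kappa_j$ in place of $S_{i,j}$. Taking $u=v^1\in A_{[n]}$ and using \eqref{two}, we find
\[
\tau^n\sum_j\kappa_jZ_{M^j}(v,k\tau)=k^{-n}Z_{M^i}\Big(v,-\frac1{k\tau}\Big)=\tau^n\sum_jS_{i,j}Z_{M^j}(v,k\tau).
\]
The $Z_{M^j}$ are linearly independent, so $\kappa_j=S_{i,j}$.
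\end{proof}

Now let $g=(1,2,\dots,k)$ and $U=A^{\langle g\rangle}$. For $\zeta^k=1$, let $\mu_{j,\zeta}$ be the $\zeta$-eigenspace of $g^\varepsilon$ on $(M^j)^{\otimes k}$. By Theorem \ref{duality}, the $\mu_{j,\zeta}$ are pairwise inequivalent irreducible $U$-modules, and $\mu_{j,\zeta}$ occurs in no irreducible $A$-module other than $(M^j)^{\otimes k}$. Since the pairing of $(M^{j'})^{\otimes k}$ with $(M^j)^{\otimes k}$ is $g$-invariant,
\begin{equation}\label{dual}
(\mu_{j,\zeta})'\cong\mu_{j',\zeta^{-1}}.
\end{equation}

\begin{corollary}\label{entries}
Let $s\in\mathbb Z$, and regard $X=T_{g^s}^{i_1,\dots,i_d}$ as a $U$-module.
\begin{enumerate}[label=(\arabic*)]
\item If $\mu\in\Irr(U)$ and $S^U_{X,\mu}\ne0$, then $\mu$ occurs in a $g^s$-stable irreducible $A$-module.
\item If $\mu=\mu_{j,\zeta}$, then $S^U_{X,\mu}=\zeta^sS_{i_1,j}\cdots S_{i_d,j}$ and $S^U_{U,\mu}=S_{0,j}^k/k$.
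\end{enumerate}
\end{corollary}

\begin{proof}
Take $\sigma=g^s$ and $u\in U$ in Lemma \ref{trace}. Split each $W^{j_1,\dots,j_d}$ into irreducible $U$-modules on which $\sigma^\varepsilon$ is a scalar, and read off the coefficient of $Z_\mu$. This gives (1) and the first formula in (2). In particular, for $\mu=\mu_{j,\zeta}$, the case $X=A$ gives $S^U_{A,\mu}=S_{0,j}^k\ne0$. By \eqref{ind} we have $A\boxtimes_UA\cong A^{\oplus k}$, so Theorem \ref{verlinde}(2) yields $(S^U_{A,\mu})^2/S^U_{U,\mu}=kS^U_{A,\mu}$. The second formula follows.
\end{proof}

\section{Fusion Products of Twisted Modules}

Any two powers of a permutation $\pi$ can be written as $g^s$ and $g^r$, with $g$ a permutation and $r,s$ coprime positive integers. To see this, choose the two exponents positive and let $g$ be $\pi$ raised to their greatest common divisor. We fix such $g\in S_k$ and $r,s$, together with irreducible $A$-modules $X_1,X_2,X_3$ twisted by $g^s,g^r,g^{s+r}$ respectively.

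\subsection{Restriction to the fixed-point subalgebra}

For each orbit $\Omega$ of $g$ on $\{1,\dots,k\}$, let $g_\Omega$ be the corresponding cycle of $g$. Put
\[
G=\prod_\Omega\langle g_\Omega\rangle,\qquad U=A^G.
\]
If $g$ is a $k$-cycle, then $G=\langle g\rangle$. By Theorem \ref{bdm}(2), $X_1=\bigotimes_\Omega X_1^\Omega$ with $X_1^\Omega$ an irreducible $g_\Omega^s$-twisted $V^{\otimes\Omega}$-module, and likewise for $X_2$ and $X_3$.

\begin{proposition}\label{key}
We have $\dim\Hom_U(X_1\boxtimes_UX_2,X_3)=|G|^2N_{X_1,X_2}^{X_3}$.
\end{proposition}

\begin{proof}
By Theorem \ref{rep} and \eqref{ind},
\[
\dim\Hom_U(X_1\boxtimes_UX_2,X_3)=\dim\Hom_A\big(F(X_1)\boxtimes_AF(X_2),X_3\big)=\sum_{a,b\in G}N_{X_1\circ a,\,X_2\circ b}^{X_3}.
\]
Each $X_1^\Omega$ is $g_\Omega^s$-stable, so $X_1$ is stable under the $s$-th power of every element of $G$. In the same way $X_2$ is stable under all $r$-th powers, and $X_3$ under all $(s+r)$-th powers. The integers $s,r,s+r$ are pairwise coprime, so the Chinese remainder theorem provides integers $x$ and $y$ whose residues modulo $(s,r,s+r)$ are $(1,0,0)$ and $(0,1,0)$ respectively. Given $a,b\in G$, put $h=a^xb^y$. Then
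\[
X_1\circ h\cong X_1\circ a,\qquad X_2\circ h\cong X_2\circ b,\qquad X_3\circ h\cong X_3.
\]
By \eqref{conj}, every term of the sum equals $N_{X_1,X_2}^{X_3}$.
\end{proof}

This also reduces an arbitrary permutation to its cycles.

\begin{corollary}\label{reduction}
We have $N_{X_1,X_2}^{X_3}=\prod_\Omega N_{X_1^\Omega,X_2^\Omega}^{X_3^\Omega}$.
\end{corollary}

\begin{proof}
The algebra $U$ is the tensor product of the algebras $(V^{\otimes\Omega})^{\langle g_\Omega\rangle}$, over which all the modules are untwisted. Untwisted fusion rules are multiplicative (Section 2.1), and $|G|=\prod_\Omega|\langle g_\Omega\rangle|$. Now apply Proposition \ref{key} to $g$ and to each $g_\Omega$.
\end{proof}

\subsection{The fusion product of $T_{g^s}^{i_1,\dots,i_d}$ and $T_{g^r}^{j_1,\dots,j_m}$}

\begin{theorem}\label{mainthm}
Let $V$ be strongly rational, let $g=(1,2,\dots,k)$, and let $r,s$ be coprime positive integers. Put $d=\gcd(s,k)$, $m=\gcd(r,k)$ and $q=\gcd(s+r,k)$. For $X_1=T_{g^s}^{i_1,\dots,i_d}$, $X_2=T_{g^r}^{j_1,\dots,j_m}$ and $X_3=T_{g^{s+r}}^{t_1,\dots,t_q}$ we have
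\[
N_{X_1,X_2}^{X_3}=\sum_{j=0}^p\frac{S_{i_1,j}\cdots S_{i_d,j}\,S_{j_1,j}\cdots S_{j_m,j}\,S_{t_1',j}\cdots S_{t_q',j}}{S_{0,j}^k}.
\]
Equivalently, \eqref{main} holds.
\end{theorem}

\begin{proof}
Proposition \ref{key} and the Verlinde formula for $U$ give
\[
k^2N_{X_1,X_2}^{X_3}=\sum_{\mu\in\Irr(U)}\frac{S^U_{X_1,\mu}\,S^U_{X_2,\mu}\,S^U_{X_3,\mu'}}{S^U_{U,\mu}}.
\]
Suppose that the term of $\mu$ is nonzero. By Corollary \ref{entries}(1), $\mu$ occurs in a $g^s$-stable and in a $g^r$-stable irreducible $A$-module. By Theorem \ref{duality} these two modules lie in one orbit of the abelian group $\langle g\rangle$, so they have the same stabilizer. This stabilizer contains $g^s$ and $g^r$, hence $g$. Thus $\mu$ occurs in some $(M^j)^{\otimes k}$, that is, $\mu=\mu_{j,\zeta}$ for some $j$ and $\zeta$. By Corollary \ref{entries}(2) and \eqref{dual},
\[
k^2N_{X_1,X_2}^{X_3}=\sum_{j=0}^p\sum_{\zeta^k=1}
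\frac{\big(\zeta^sS_{i_1,j}\cdots S_{i_d,j}\big)\big(\zeta^rS_{j_1,j}\cdots S_{j_m,j}\big)\big(\zeta^{-s-r}S_{t_1,j'}\cdots S_{t_q,j'}\big)}{S_{0,j}^k/k}.
\]
The powers of $\zeta$ cancel, so the sum over $\zeta$ contributes a second factor $k$. Since $S_{t,j'}=S_{t',j}$, dividing by $k^2$ gives the result.
\end{proof}

Corollary \ref{reduction} and Theorem \ref{mainthm} together determine the fusion product of any two irreducible modules twisted by powers of one permutation.

\begin{remark}
The theorem does not require $r,s<k$. For $s=k$ and $r=1$, the Verlinde formula for $V$ turns it into
\[
(M^{i_1}\otimes\cdots\otimes M^{i_k})\boxtimes_AT_g(M^{j_1})\cong T_g(M^{i_1}\boxtimes_V\cdots\boxtimes_VM^{i_k}\boxtimes_VM^{j_1}),
\]
which is \cite[Theorem B]{DLXY}.
\end{remark}

\section{The Fusion Powers of $T_g(V)$}

The case $n=k$ of the following proposition is \cite[Proposition 5.1]{DXY2}.

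\begin{proposition}
Let $g=(1,2,\dots,k)$, $n\ge1$ and $q=\gcd(n,k)$. Then
\[
T_g(V)^{\boxtimes n}=\sum_{t_1,\dots,t_q}\Big(\sum_{j=0}^pS_{0,j}^{\,n-k(n-1)}S_{t_1',j}\cdots S_{t_q',j}\Big)T_{g^n}^{t_1,\dots,t_q}.
\]
\end{proposition}

\begin{proof}
Put $T=T_g(V)$, $X=T_{g^n}^{t_1,\dots,t_q}$ and $U=A^{\langle g\rangle}$. Let $P$ be the $n$-th fusion power of $T$ over $U$. Since $T$ is $g$-stable, \eqref{ind} gives $F(T)\cong T^{\oplus k}$, so $F(P)$ is a sum of $k^n$ copies of $T^{\boxtimes n}$. Theorems \ref{rep}(3) and \ref{verlinde}(2) now give
\[
k^n\dim\Hom_A(T^{\boxtimes n},X)=\dim\Hom_U(P,X)=\sum_{\mu\in\Irr(U)}\frac{(S^U_{T,\mu})^n\,S^U_{X,\mu'}}{(S^U_{U,\mu})^{n-1}}.
\]
By Corollary \ref{entries} and \eqref{dual}, only the $\mu_{j,\zeta}$ contribute, and each contributes $k^{n-1}S_{0,j}^{\,n-k(n-1)}S_{t_1',j}\cdots S_{t_q',j}$. Summing over $j$ and the $k$ values of $\zeta$ completes the proof.
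\end{proof}

\section{Example: $(V_{\mathbb Z\alpha})^{\otimes k}$}

Let $V=V_{\mathbb Z\alpha}$ with $\langle\alpha,\alpha\rangle=2n$. Its irreducible modules $M^l=V_{\mathbb Z\alpha+l\alpha/2n}$ are indexed by $l\in\mathbb Z/2n\mathbb Z$, with $l'=-l$ and $S_{l,j}=(2n)^{-1/2}e^{-\pi\mathrm{i}lj/n}$. The sum in Theorem \ref{mainthm} is then geometric, and
\[
N_{X_1,X_2}^{X_3}=
\begin{cases}
(2n)^{(k+2-d-m-q)/2}&\text{if }\sum_ai_a+\sum_aj_a\equiv\sum_at_a\pmod{2n},\\
0&\text{otherwise.}
\end{cases}
\]
For $n=1$ and $k=4$ this gives
\[
T_g^0\boxtimes T_g^0=2T_{g^2}^{0,0}+2T_{g^2}^{1,1},\qquad T_g^i\boxtimes T_{g^2}^{j,l}=2T_{g^3}^{i+j+l},
\]
in agreement with \cite[Section 6]{DXY2}.

\end{document}
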